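\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pr}[1]{\operatorname{\mathbf{P}}\left(#1\right)}
\newcommand{\E}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\vol}[1]{\operatorname{vol}\left(#1\right)}
\newcommand{\critical}{\mathrm{c}}

\begin{document}

\title{The perturbed hexagonal circle packing at large times:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Let the vertices of the triangular lattice perform independent Brownian motions for time $t$.
   Benjamini and Stauffer proved that the critical radius for percolation of the resulting point process tends, as $t\to\infty$, to that of a
   Poisson point process. We give a short proof, which treats the upper and lower bounds together by a Peierls argument at a scale that does not depend on $t$.
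   Negative association takes the place of independence.
   Separately, we use rejection sampling to give a short proof of their stochastic domination theorem, in a slightly stronger form.
\end{abstract}

%############################################################################################
\section{Introduction}
Let $\Pi_0$ be the vertex set of the triangular lattice with edge length $1$. We call its points \emph{nodes} and write $\lambda=2/\sqrt{3}$ for their density.
Give each node $v$ an independent standard planar Brownian motion $\zeta_v$ started at the origin, and let
$$
   \Pi_t=\{Z_v \colon v\in\Pi_0\}, \qquad\text{where } Z_v=v+\zeta_v(t).
$$
Thus $Z_v$ has density $f_t(\cdot-v)$, with $f_t(x)=\frac{1}{2\pi t}e^{-\|x\|_2^2/(2t)}$.
For a locally finite set $\Pi\subset\mathbb{R}^2$, let $R(\Pi,r)$ be the union of the closed balls $B(x,r)$, $x\in\Pi$, and put $R(\Pi)=R(\Pi,1/2)$,
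so that $R(\Pi_0)$ is the hexagonal circle packing. A set \emph{percolates} if it has an unbounded connected component.

When $\Phi$ is a homogeneous Poisson point process, $R(\Phi,r)$ is the Boolean model~\cite{MR}.
Let $\lambda_\critical$ be its critical intensity for $r=1/2$. By scaling, its critical radius at intensity $\lambda$ is
$$
   r_*=\tfrac12\sqrt{\lambda_\critical/\lambda}.
$$
Benjamini and Stauffer~\cite{BS} proved three theorems that compare $\Pi_t$ with this model for large $t$.
The purpose of this note is to give simpler proofs of all three, which we number as in~\cite{BS}.
The hypothesis of the first is supported by the Monte Carlo estimate of~\cite{BBW05}.

\begin{theorem}\label{thm:percolation}
   Suppose that $\lambda_\critical>2/\sqrt{3}$. Then, for every large enough $t$, almost surely $R(\Pi_t)$ does not percolate.
\end{theorem}

This is the case $r=1/2$ of the next result. Let $r_\critical(t)$ be the infimum of the radii $r$ for which $R(\Pi_t,r)$ percolates almost surely.

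\begin{theorem}\label{thm:radius}
   For each positive $r\neq r_*$ there is a $t_0$ such that, for all $t>t_0$, the probability that $R(\Pi_t,r)$ percolates is $0$ if $r<r_*$ and is $1$ if $r>r_*$.
   In particular, $r_\critical(t)\to r_*$ as $t\to\infty$.
\end{theorem}

For the third result, take any tessellation of the plane by closed regular hexagons $Q_i$ of side length $\delta\sqrt{t}$, indexed by their centers $i\in I$.
Let $(X_i)_{i\in I}$ be independent Bernoulli variables with mean $p$, and let $C(p,\delta)$ be the union of the $Q_i$ with $X_i=1$.

\begin{theorem}\label{thm:largetime}
   Let $p\in(0,1)$ and $\delta,\epsilon>0$. For every large enough $t$, there is a coupling of $\Pi_t$, $(X_i)_{i\in I}$ and a Poisson point process $\Phi$ of
   intensity $\lambda+\epsilon$ under which
   $$
      R(\Pi_t)\cap C(p,\delta)\subseteq R(\Phi)\cap C(p,\delta).
   $$
\end{theorem}

The statement in~\cite{BS} is the case $\epsilon=c\sqrt{\delta}$, with $c$ a universal constant. Here $\epsilon$ is not tied to $\delta$.

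In~\cite{BS}, Theorem~\ref{thm:largetime} is proved by approximating the Brownian motion with a piecewise constant kernel of finite range.
The nodes that do not follow this kernel are absorbed into an auxiliary Poisson point process, whose intensity has to be estimated,
and the others are handled with the theorem of Liggett, Schonmann and Stacey~\cite{LSS97}.
A renormalization at scale $\sqrt{t}$, built on this construction, gives the lower bound on $r_\critical(t)$.
The upper bound takes a second renormalization and a coupling in the reverse direction, due to Sinclair and Stauffer~\cite{SS10}.
We know of no later proof of these theorems. The soft local times of Popov and Teixeira~\cite{PT} have since shortened the construction of such couplings;
see~\cite[Lemma~B.3]{HHSST}, \cite[Section~6]{ST} and~\cite[Proposition~3.2]{Gracar}.
That method gives an inclusion in a given region with high probability, after which the dependence between the failures in different regions must still be controlled.

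Our main observation is that Theorem~\ref{thm:radius} requires neither stochastic domination nor any estimate on the range of dependence.
Since a node cannot be in two places at once, increasing events in disjoint regions are negatively correlated, and so are decreasing events.
This is all that a Peierls argument needs. We may therefore work with boxes of a \emph{fixed} size, in which $\Pi_t$ converges to a Poisson point process by the law of rare events.
The only result from percolation theory that we quote is that crossing probabilities in the Boolean model tend to $0$ or $1$ away from criticality (Proposition~\ref{pro:boolean}).
It involves the Poisson model alone, and takes the place of the estimates of Penrose and Pisztora~\cite{PenPis} quoted in~\cite{BS}.

The ingredients of this argument are classical. The correlation inequality is the negative association of balls in bins~\cite{JP,DR}, and the Poisson approximation is Le Cam's~\cite{LeCam};
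we include proofs of both. Finite-size criteria are a standard route to the continuity of critical values~\cite{Kesten,ATT}.
The closest earlier use of negative dependence is by B{\l}aszczyszyn and Yogeshwaran~\cite{BY}; see also~\cite{GKP}.
They observed that $\Pi_t$ is sub-Poisson, and used Peierls arguments to show that stationary sub-Poisson processes have a positive and finite critical radius.
Their bounds come from void probabilities and moments and do not identify $r_*$. We obtain the exact limit by applying negative association to crossing events.

For Theorem~\ref{thm:largetime} we group the nodes according to their starting points, as is done in~\cite{SS10} for the reverse inclusion, and draw each group from
its own Poisson point process by von Neumann's rejection method~\cite{vN}. The motion is neither truncated nor discretized, and~\cite{LSS97} is not needed.

Section~\ref{sec:stochdom} proves Theorem~\ref{thm:largetime}, and Section~\ref{sec:largetime} proves Theorems~\ref{thm:percolation} and~\ref{thm:radius}.
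Neither section uses the other. Section~\ref{sec:open} contains some closing remarks.

%############################################################################################
\section{Stochastic Domination}\label{sec:stochdom}
We first show how to find a finite family of independent points inside a Poisson point process.

\begin{lemma}\label{lem:rejection}
   Let $h_1,\dots,h_n$ be probability densities on $\mathbb{R}^2$, all bounded above by a positive integrable function $g$, and let $s>0$.
   One can construct independent points $Z_1,\dots,Z_n$ with these densities, a Poisson point process $\Phi$ of intensity $sg$, and an event $F$
   independent of $(Z_1,\dots,Z_n)$, such that $Z_1,\dots,Z_n\in\Phi$ outside $F$, and
   $$
      \pr{F}=\pr{\mathrm{Poisson}(s)<n}.
   $$
\end{lemma}
\begin{proof}
   Let $M=\int g$, and let $W_1,W_2,\dots$ be independent points with density $g/M$. We go through this sequence once, in $n$ consecutive rounds.
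   In round $k$, each point $W_j$ that we inspect is accepted with probability $h_k(W_j)/g(W_j)$. The round ends at the first accepted point, which we call $Z_k$.
   Let $\tau_k$ be the number of points inspected in this round. Conditionally on the earlier rounds, the probability that $\tau_k=m$ and $Z_k\in dx$ is
   $$
      \left(1-\frac1M\right)^{m-1}\frac1M\,h_k(x)\,dx.
   $$
   So all the $\tau_k$ and $Z_k$ are independent, $\tau_k$ is geometric with parameter $1/M$, and $Z_k$ has density $h_k$.

   Now let $N$ be an independent Poisson variable with mean $sM$, and set $\Phi=\{W_1,\dots,W_N\}$ and $F=\{\tau_1+\dots+\tau_n>N\}$.
   Then $\pr{F}$ is the probability of fewer than $n$ successes in $N$ independent trials with success probability $1/M$, and this number of successes is Poisson with mean $s$.
\end{proof}

For the rest of the section, $p$, $\delta$ and $\epsilon$ are fixed and $t$ is large. Constants may depend on $p$, $\delta$ and $\epsilon$, but on nothing else.
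Partition the plane into a grid of half-open squares $D_b$ of side length $t^{1/4}$, which we call \emph{blocks} and index by their centers $b$.
The set $V_b=\Pi_0\cap D_b$ has $(\lambda+o(1))\sqrt{t}$ nodes, uniformly in $b$.
Say that a node $v$ \emph{hits} $i\in I$ if $B(Z_v,1/2)$ intersects $Q_i$, and let $H_b\subset I$ be the finite set of indices hit by the nodes of $V_b$. Put
$$
   d_{bi}=\frac{\|b-i\|_2}{\sqrt{t}} \qquad\text{and}\qquad q_{bi}=\frac{e^{-d_{bi}}}{t}.
$$
For $k\geq1$, a ball of radius $k\sqrt{t}$ contains $O(k^2)$ centers of hexagons and $O(k^2\sqrt{t})$ centers of blocks. Hence
\begin{equation}
   \sum_{i}q_{bi}=O(t^{-1}) \qquad\text{and}\qquad \sum_{b}q_{bi}=O(t^{-1/2}).
   \label{eq:sums}
\end{equation}
The following crude bound on the law of $H_b$ will be enough.

\begin{lemma}\label{lem:hit}
   There is a constant $c_1$ such that, for all large $t$, every block $b$ and every finite $A\subset I$,
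   $$
      \pr{A\subseteq H_b}\leq e^{c_1(\log t)^3}\prod_{i\in A}q_{bi}.
   $$
\end{lemma}
\begin{proof}
   Let $A'=\{i\in A\colon d_{bi}>\log t\}$. There are $O((\log t)^2)$ indices in $A\setminus A'$, and each has $q_{bi}\geq t^{-2}$.
   So it suffices to show that $\pr{A'\subseteq H_b}\leq\prod_{i\in A'}q_{bi}$.

   In order to hit $i\in A'$, a node of $V_b$ needs a displacement of at least $(d_{bi}-\delta)\sqrt{t}-t^{1/4}-1/2\geq d_{bi}\sqrt{t}/2$,
   which has probability at most $e^{-d_{bi}^2/8}$ (Lemma~\ref{lem:tails}).
   Also, a node hits at most three indices once $\delta\sqrt{t}>1$.
   Therefore, for any $A''\subseteq A'$, a given node of $V_b$ hits all of $A''$ with probability at most $\prod_{i\in A''}e^{-d_{bi}^2/24}$.
   We take a union bound over the ways of choosing, for each $i\in A'$, a node that hits it. Since the nodes are independent, this gives
   $$
      \pr{A'\subseteq H_b}\leq\prod_{i\in A'}|V_b|\,e^{-d_{bi}^2/24}.
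   $$
   For $i\in A'$ we have $|V_b|\leq t<e^{d_{bi}}$. So, for large $t$, the factor with index $i$ is at most $e^{d_{bi}-d_{bi}^2/24}\leq e^{-2d_{bi}}\leq q_{bi}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:largetime}}]
   The plan is to apply Lemma~\ref{lem:rejection} to each block and, when it fails, to discard all the hexagons hit from that block.
   Failure is so unlikely that the discarded hexagons can be covered by a sparse product measure.

   Independently for each $b$, apply Lemma~\ref{lem:rejection} to the densities $f_t(\cdot-v)$, $v\in V_b$, with
   $$
      g_b(x)=\sup_{y\in D_b}f_t(x-y) \qquad\text{and}\qquad s=(\lambda+\epsilon/2)\vol{D_b}=(\lambda+\epsilon/2)\sqrt{t}.
   $$
   This constructs $\Pi_t$, together with independent Poisson point processes $\Phi_b$ and failure events $F_b$.
   By Lemma~\ref{lem:tails}, $\pr{F_b}\leq e^{-c_2\sqrt{t}}$ for a constant $c_2>0$.
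   The intensity $\sum_b sg_b(x)$ of $\bigcup_b\Phi_b$ is a Riemann sum that tends to $\lambda+\epsilon/2$ uniformly in $x$ (Lemma~\ref{lem:riemann}).
   For large $t$ we can thus add an independent Poisson point process to $\bigcup_b\Phi_b$ and obtain a Poisson point process $\Phi$ of intensity exactly $\lambda+\epsilon$.

   Let $S_b=H_b$ if $F_b$ occurs, and $S_b=\emptyset$ otherwise.
   We compare $S_b$ with the random set $T_b$ that contains each $i\in I$ independently with probability $q_{bi}$.
   Recall that $F_b$ is independent of $H_b$. By Lemma~\ref{lem:hit} and~\eqref{eq:sums}, for large $t$ every finite nonempty $A\subset I$ satisfies
   $$
      \pr{S_b=A}
      \leq e^{-c_2\sqrt{t}+c_1(\log t)^3}\prod_{i\in A}q_{bi}
      \leq \Big(1-\sum_{i\in I}q_{bi}\Big)\prod_{i\in A}q_{bi}
      \leq \pr{T_b=A}.
   $$
   Consequently, the two sets can be coupled so that $T_b=S_b$ whenever $S_b\neq\emptyset$, and in particular $S_b\subseteq T_b$. We do this independently for each $b$.

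   Let $Y_i$ be the indicator of the event $i\notin\bigcup_bT_b$. The $Y_i$ are independent, and~\eqref{eq:sums} gives
   $\pr{Y_i=1}\geq1-\sum_bq_{bi}\geq p$ for large $t$. By thinning, we obtain independent Bernoulli variables $X_i\leq Y_i$ with mean exactly $p$.
   Finally, suppose that $X_i=1$ and that a node $v\in V_b$ hits $i$. Then $i\in H_b\setminus S_b$, so $F_b$ does not occur and $Z_v\in\Phi$.
   Hence $R(\Pi_t)\cap Q_i\subseteq R(\Phi)$ whenever $X_i=1$.
\end{proof}

%############################################################################################
\section{Large time}\label{sec:largetime}
The proof of Theorem~\ref{thm:radius} uses two properties of $\Pi_t$. The first is negative association, which holds for every $t$.
An event is called \emph{increasing} if it is preserved by adding points, and \emph{decreasing} if its complement is increasing.

\begin{lemma}\label{lem:negative}
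   Let $D_1,\dots,D_k$ be disjoint Borel sets, and let $A_j$ be an event determined by $\Pi_t\cap D_j$.
   If the $A_j$ are all increasing or all decreasing, then
   $$
      \pr{A_1\cap\dots\cap A_k}\leq\pr{A_1}\cdots\pr{A_k}.
   $$
\end{lemma}
\begin{proof}
   By induction we may take $k=2$. Complementing both events does not change their covariance, so we may take them to be increasing.
   List the positions of the nodes as $Z_1,Z_2,\dots$, following a fixed enumeration of $\Pi_0$.
   Let $M_n$ and $M_n'$ be the conditional probabilities of $A_1$ and $A_2$ given $Z_1,\dots,Z_n$.

   Condition on $Z_1,\dots,Z_{n-1}$. Then $M_n=a+u(Z_n)$, where $a$ is the conditional probability that $A_1$ holds with the $n$th node deleted,
   and the function $u$ is nonnegative and vanishes outside $D_1$. Likewise $M_n'=a'+u'(Z_n)$, where $u'$ is nonnegative and vanishes outside $D_2$.
   Since $uu'=0$, the conditional covariance of $M_n$ and $M_n'$ is at most $0$. Their conditional means are $M_{n-1}$ and $M_{n-1}'$, and so
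   $$
      \E{M_nM_n'}\leq\E{M_{n-1}M_{n-1}'}\leq\dots\leq\pr{A_1}\pr{A_2}.
   $$
   By martingale convergence, the left-hand side tends to $\pr{A_1\cap A_2}$.
\end{proof}

The second property is convergence in windows of fixed size. Let $\Phi_\lambda$ be a Poisson point process of intensity $\lambda$.

\begin{lemma}\label{lem:local}
   Fix $\ell>0$. As $t\to\infty$, the total variation distance between the laws of $\Pi_t\cap D$ and $\Phi_\lambda\cap D$ tends to $0$,
   uniformly over all squares $D$ of side length $\ell$.
\end{lemma}
\begin{proof}
   A node $v$ contributes to $D$ a Bernoulli number of points, with mean $p_v=\pr{Z_v\in D}\leq\ell^2/(2\pi t)$.
   Replace this by a Poisson number, with the same mean, of independent points distributed as $Z_v$ given $Z_v\in D$.
   The cost in total variation is $p_v(1-e^{-p_v})\leq p_v^2$.
   Doing so for every $v$ produces a Poisson point process on $D$ of intensity $\Lambda_t(x)=\sum_{v\in\Pi_0}f_t(x-v)$.
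   The distance in question is therefore at most
   $$
      \sum_vp_v^2+\int_D|\Lambda_t-\lambda| \;\leq\; \frac{\ell^2}{2\pi t}\int_D\Lambda_t+\int_D|\Lambda_t-\lambda|.
   $$
   Lemma~\ref{lem:riemann}, applied to the Voronoi cells of $\Pi_0$, which have area $1/\lambda$, shows that $\Lambda_t\to\lambda$ uniformly on $\mathbb{R}^2$.
\end{proof}

We also need the following classical fact about the Boolean model; see~\cite[Chapters~3 and~4]{MR}.
As stated here, it is~\cite[Theorem~1.1(i),(iii)]{ATT} for a deterministic radius.

\begin{proposition}\label{pro:boolean}
   Consider the set $R(\Phi_\lambda,r)\cap([0,3L]\times[0,L])$ as $L\to\infty$.
   If $r<r_*$, the probability that it contains a curve joining the two long sides of the rectangle tends to $0$.
   If $r>r_*$, the probability that it contains a curve joining the two short sides tends to $1$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:radius}}]
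   To handle both cases at once, define
   $$
      U(\Pi)=\begin{cases} R(\Pi,r) & \text{if } r<r_*,\\ \mathbb{R}^2\setminus R(\Pi,r) & \text{if } r>r_*.\end{cases}
   $$
   We will show that long curves in $U(\Pi_t)$ are exponentially unlikely.

   We begin by choosing the scale. For $z\in\mathbb{Z}^2$, let $K_z$ and $K_z^+$ be the closed axis-parallel squares with center $Lz$ and side lengths $L$ and $3L$.
   Call the site $z$ \emph{bad} for $\Pi$ if $U(\Pi)$ contains a curve from $K_z$ to the boundary of $K_z^+$.
   The annulus between the two squares is a union of four $3L\times L$ rectangles, and such a curve crosses one of them from one long side to the other.
   When $r>r_*$, this prevents $R(\Pi,r)$ from joining the short sides within that rectangle.
   In both cases, Proposition~\ref{pro:boolean} lets us fix $L>2r$ so that a site is bad for $\Phi_\lambda$ with probability strictly less than $16^{-16}$.

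   Whether $z$ is bad depends only on the points in the square $Lz+(-2L,2L)^2$.
   By Lemma~\ref{lem:local}, there is a $t_0$ such that, for $t>t_0$, every site is bad for $\Pi_t$ with probability at most $16^{-16}$. Fix such a $t$.
   The events $\{z\text{ is bad}\}$ are all increasing if $r<r_*$, and all decreasing if $r>r_*$.
   Among any $n$ sites, at least $n/16$ are congruent modulo $4\mathbb{Z}^2$, and their squares $Lz+(-2L,2L)^2$ are disjoint.
   By Lemma~\ref{lem:negative}, any $n$ given sites are thus all bad with probability at most $16^{-n}$.

   By a \emph{path} we mean a sequence of distinct sites in which consecutive sites are at $\ell^\infty$ distance $1$.
   At most $8n\cdot8^{n-1}$ paths of $n$ sites start on $\{z\colon\|z\|_\infty=n\}$, so the probability that one of them consists of bad sites is at most $n2^{-n}$.
   Now consider the event
   $$
      E_n=\big\{U(\Pi_t)\text{ contains a curve from $K_z$ to $K_w$, for some $z,w$ with $\|z\|_\infty=n\leq\|z-w\|_\infty$}\big\}.
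   $$
   For $n\geq5$, such a curve does not fit in any $K_y^+$, so every site $y$ for which $K_y$ meets the curve is bad.
   These sites contain a path from $z$ to $w$, which has at least $n$ sites.
   Hence $\pr{E_n}\leq n2^{-n}$ and, by the Borel--Cantelli lemma, almost surely only finitely many $E_n$ occur.

   Suppose that $r<r_*$. If $R(\Pi_t,r)$ percolates, then $E_n$ occurs for all large $n$. So percolation has probability $0$.

   Suppose that $r>r_*$ and that $R(\Pi_t,r)$ does not percolate. For an integer $m\geq1$, take the union of $[-mL,mL]^2$ with the components of $R(\Pi_t,r)$ that meet it.
   As $\Pi_t$ is locally finite, this set is compact, connected and at positive distance from all the remaining balls.
   The outer boundary of a small polygonal neighborhood of it is a closed curve in $U(\Pi_t)$ that surrounds $[-mL,mL]^2$.
   This curve meets the positive horizontal axis in some $K_{(n,0)}$ with $n\geq m$, and it also meets the negative horizontal axis, so $E_n$ occurs.
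   Since $m$ is arbitrary, infinitely many $E_n$ occur. So percolation has probability $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:percolation}}]
   If $\lambda_\critical>\lambda$, then $r_*>1/2$, and Theorem~\ref{thm:radius} applies with $r=1/2$.
\end{proof}

%############################################################################################
\section{Extensions and Open Problems}\label{sec:open}
The triangular lattice played no special role: both proofs apply to any planar lattice, with $\lambda$ replaced by its density.
Moreover, the proof of Theorem~\ref{thm:radius} applies to every family of locally finite point processes in the plane that satisfies the conclusions of
Lemmas~\ref{lem:negative} and~\ref{lem:local}. No rate of convergence is needed.

For $r>r_*$ we used planarity to express the obstruction to percolation through decreasing events.
The usual block events in higher dimensions involve the uniqueness of a large component and are not monotone, so our argument does not answer the following.
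\begin{question}
   Let $d\geq3$, and consider a family of point processes on $\mathbb{R}^d$ that satisfies the analogues of Lemmas~\ref{lem:negative} and~\ref{lem:local}.
   Must their critical radii converge to that of the Boolean model?
\end{question}

This note concerns large times only. It does not address the conjecture of~\cite{BS} that $R(\Pi_t)$ percolates for all small $t$, which is reduced there to a numerical estimate.

%############################################################################################
%############################################################################################
\appendix
\section{Standard estimates}

We record the Chernoff bound for Poisson variables, the tail of the planar Gaussian, and the convergence of its Riemann sums.

\begin{lemma}[Tail bounds]\label{lem:tails}
   For $s,a>0$ and $\theta\in(0,1)$,
   $$
      \pr{\mathrm{Poisson}(s)\leq(1-\theta)s}\leq e^{-\theta^2s/2}
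      \qquad\text{and}\qquad
      \pr{\|\zeta_v(t)\|_2\geq a\sqrt{t}}=e^{-a^2/2}.
   $$
\end{lemma}

\begin{lemma}[Riemann sums]\label{lem:riemann}
   Tessellate the plane by cells $D$ of diameter at most $a\sqrt{t}$. As $a\to0$, both
   $$
      \sum_D\vol{D}\inf_{y\in D}f_t(x-y) \qquad\text{and}\qquad \sum_D\vol{D}\sup_{y\in D}f_t(x-y)
   $$
   tend to $1$, uniformly in $x$, $t$ and the tessellation.
\end{lemma}
\begin{proof}
   By scaling, both sums lie between $\int\inf_{\|h\|_2\leq a}f_1(y+h)\,dy$ and $\int\sup_{\|h\|_2\leq a}f_1(y+h)\,dy$.
   These integrals tend to $\int f_1=1$ by dominated convergence.
\end{proof}

\end{document}
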